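\documentclass[10pt]{amsart}
\usepackage{amssymb,mathtools}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\DeclareMathOperator{\Stiel}{Stiel}
\DeclareMathOperator{\CF}{CF}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Deg}{Deg}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\title[Algebraicity of automatic continued fractions]{A criterion for the algebraicity of automatic continued fractions}
\author{Claude}
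\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove that an automatic continued fraction or Stieltjes continued fraction over a finite field is algebraic if and only if certain matrices formed from its convergents lie on an algebraic curve. In characteristic $2$ we then determine which morphic images of the period-doubling sequence define algebraic continued fractions. In particular the period-doubling Stieltjes continued fractions are transcendental, as Hu and Han conjectured. The paperfolding and Rudin-Shapiro continued fractions over $\FF_2$ are also shown to be transcendental.
\end{abstract}

\maketitle

\section{Introduction}
\subsection{Background}
A power series over a finite field of characteristic $p$ is algebraic exactly when its coefficients are $p$-automatic \cite{CKMR}. A real number with automatic partial quotients is quadratic or transcendental \cite{Bu}. For continued fractions over a finite field neither statement has a direct analogue, as the examples of \cite{BS,MR} already suggest. Hu and Han \cite{HH} asked which automatic sequences define algebraic continued fractions. They showed by computer that the Thue-Morse continued fraction on distinct non-constant $a,b\in\FF_2[z]$ has degree $4$ when $\deg a+\deg b\leq 7$. They also treated two period-doubling examples, and the Thue-Morse Stieltjes continued fractions over $\FF_4$, $\FF_8$ and $\FF_{16}$.

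Arbitrary pairs $(a,b)$ were handled by Bugeaud and Han \cite{BH} for the Thue-Morse sequence, and by Hu and Lasjaunias \cite{HL} for the period-doubling sequence. Hu \cite{Hu1,Hu2} placed both results in infinite families of algebraic examples. For partial quotients that are independent indeterminates over $\FF_p$, Hu and Kalinin \cite{HK} recently proved that algebraicity implies $p$-automaticity and two conditions on the gaps between occurrences of a letter. These conditions hold for every $p$-automatic sequence with bounded gaps, so they do not separate the four sequences studied below.

We give here a condition that is necessary and sufficient, for every automatic sequence and every finite field, and we use it to prove transcendence results.

\subsection{Preliminaries}
\subsubsection{Automatic sequences}
By Cobham's theorem, a sequence is $\ell$-automatic if and only if it is a letter-to-letter image of a fixed point of a substitution of constant length $\ell\geq2$; see \cite{AS}. The Thue-Morse sequence is the fixed point $abbabaab\cdots$ of $a\mapsto ab$, $b\mapsto ba$. The period-doubling sequence is the fixed point $abaaabab\cdots$ of $a\mapsto ab$, $b\mapsto aa$. The paperfolding sequence is $\lim\mathsf U_n$ and the Rudin-Shapiro sequence is $\lim\mathsf P_n$, where
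\begin{align*}
\mathsf U_{n+1}&=\mathsf U_na\mathsf V_n,&\mathsf V_{n+1}&=\mathsf U_nb\mathsf V_n,&&\mathsf U_0,\mathsf V_0\text{ empty},\\
\mathsf P_{n+1}&=\mathsf P_n\mathsf Q_n,&\mathsf Q_{n+1}&=\mathsf P_n\bar{\mathsf Q}_n,&&\mathsf P_0=\mathsf Q_0=a,
\end{align*}
and the bar exchanges $a$ and $b$. These four sequences are $2$-automatic and not ultimately periodic.

\subsubsection{Continued fractions}
Let $k$ be a field and $K=k(z)$. We extend the degree in $z$ to an algebraic closure of $k((1/z))$, inside which we take $\overline K$. The degree of a matrix is the largest degree of its entries. Matrices act by M\"obius transformations, and scalars are identified with scalar matrices.

A \emph{block} is a matrix $M\in\GL_2(k[z])$ whose lower right entry has larger degree than the three others. Its degree is positive, its trace is non-constant, and its lower left entry is non-zero. A product of blocks is a block, and the degrees add. If $y,y'$ have negative degree, so do $M\cdot y$ and $M\cdot y'$, and
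\begin{equation}\label{eq:contract}
\deg(M\cdot y-M\cdot y')=\deg(y-y')-2\deg M.
\end{equation}
Hence a sequence of blocks $(M_t)_{t\geq0}$ defines a \emph{continued fraction}
$$\xi=\lim_{n\to\infty}N_n\cdot0\in k((1/z)),\qquad N_n=M_0M_1\cdots M_{n-1}.$$
The blocks $\mat011{a_t}$, with $a_t\in k[z]\setminus k$, give the ordinary continued fraction $\CF(\mathbf a)=[0;a_0,a_1,\ldots]$. In this case $N_n\cdot\infty$ and $N_n\cdot0$ are consecutive convergents. Products of such blocks account for the images of $\mathbf a$ under non-erasing morphisms. The degree of $\xi$ over $K$ does not change under an algebraic extension of $k$, by linear disjointness.

\subsubsection{Stieltjes continued fractions}
For $u_t\in k^\times$ put
$$\Stiel(x;\mathbf u)=\cfrac{u_0}{1+\cfrac{u_1x}{1+\cfrac{u_2x}{\ddots}}}\in k[[x]].$$
The blocks $\mat0{u_t}1z$ give $\xi=z^{-1}\Stiel(z^{-2};\mathbf u)$, so this case is included too.

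\subsection{The conjectures of Hu and Han}
We use the numbering of the May 2020 version of \cite{HH}. Conjectures 1.1 and 1.3 are the theorems of \cite{BH} and \cite{HL}. Conjecture 1.2 says, after clearing denominators, that over a finite field of characteristic $2$ the $(a,b)$-Thue-Morse Stieltjes continued fraction has minimal polynomial
\begin{equation}\label{eq:quartic}
x^2y^4+\bigl(1+(a+b)x\bigr)\bigl(y^2+(a+b)y\bigr)+a(a+b)^3x^2+ab.
\end{equation}
Conjecture 1.4 says that the $(1,J)$-period-doubling Stieltjes continued fraction is transcendental for $J\in\FF_4\setminus\FF_2$. In the same direction, Hu \cite{Hu2} observed that the ordinary period-doubling continued fraction appears to become transcendental when each partial quotient is written twice.

\subsection{Main results}
By a \emph{curve} we mean a Zariski closed subset of $\PGL_2(\overline K)$ of dimension at most $1$, possibly reducible.

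\begin{Theorem}\label{th:main}
Let $k$ be a finite field, $\mathbf v$ a fixed point of a substitution $\sigma$ of constant length $\ell\geq2$, and $\mu$ a map from letters to blocks. Let $\xi$ be the continued fraction of the blocks $M_t=\mu(v_t)$, and put
$$\Gamma_n(i,j)=N_{j\ell^n}N_{i\ell^n}^{-1}.$$
For each two-letter word that occurs infinitely often in $\mathbf v$, choose two positions $i<j$ where it occurs, and let $\mathcal P$ be the finite set of the chosen pairs. The following are equivalent:
\begin{enumerate}
\item[(i)] $\xi$ is algebraic over $k(z)$;
\item[(ii)] some curve contains, for every $n$, one of the $\Gamma_n(i,j)$ with $(i,j)\in\mathcal P$;
\item[(iii)] for some $0\leq i<j$, some curve contains $\Gamma_n(i,j)$ for infinitely many $n$.
\end{enumerate}
If $m\geq1$ satisfies $v_m=v_0$, they are also equivalent to:
\begin{enumerate}
\item[(iv)] there is a non-zero $P\in K[X,Y]$ with $P(N_{m\ell^n}\cdot\infty,\,N_{m\ell^n}\cdot0)=0$ for all $n$.
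\end{enumerate}
\end{Theorem}

For the two sequences of \cite{HH} we obtain a complete answer, whatever the blocks.

\begin{Theorem}\label{th:two}
Let $k$ be any field of characteristic $2$, and let $A,B$ be blocks with $AB\neq BA$.
\begin{enumerate}
\item[(a)] The $(A,B)$-Thue-Morse continued fraction has degree $4$ over $k(z)$.
\item[(b)] The $(A,B)$-period-doubling continued fraction has degree $4$ over $k(z)$ if $\tr(A^{-1}B)=0$, and is transcendental otherwise.
\end{enumerate}
\end{Theorem}

If $AB=BA$, both continued fractions are fixed by $A$, hence quadratic. The algebraic cases of Theorem \ref{th:two} follow Hu's computations in \cite{Hu2}; we include short proofs because our blocks are more general. The new assertion is the transcendence.

\begin{Corollary}\label{cor}
Let $k$ be a field of characteristic $2$.
\begin{enumerate}
\item[(a)] For distinct $a,b\in k^\times$, the $(a,b)$-Thue-Morse Stieltjes continued fraction has minimal polynomial \eqref{eq:quartic}.
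\item[(b)] For distinct $a,b\in k^\times$, the $(a,b)$-period-doubling Stieltjes continued fraction is transcendental over $k(x)$.
\item[(c)] For distinct $a,b\in k[z]\setminus k$, the continued fraction $[0;a,a,b,b,a,a,a,a,\ldots]$, in which each term of the period-doubling sequence is repeated, is transcendental over $k(z)$.
\end{enumerate}
\end{Corollary}

Thus all four conjectures of \cite{HH} are true.

\begin{Theorem}\label{th:pfrs}
For all distinct $a,b\in\FF_2[z]\setminus\FF_2$, the $(a,b)$-paperfolding and $(a,b)$-Rudin-Shapiro continued fractions are transcendental over $\FF_2(z)$.
\end{Theorem}

Finally, the task performed in special cases by the Guess'n'Prove program of \cite{HH} can be performed for every automatic sequence.

\begin{Theorem}\label{th:algo}
There is an algorithm which, given $k,\sigma,v_0,\mu$ as in Theorem \ref{th:main}, halts if and only if $\xi$ is algebraic, and then returns its minimal polynomial. In particular it is decidable whether $\xi$ is a root of a given polynomial.
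\end{Theorem}

We have no a priori bound for the degree of the curve in Theorem \ref{th:main}. So we do not prove that algebraicity itself is decidable.

Section \ref{sec:main} contains the proof of Theorem \ref{th:main}. As in the real case \cite{AB,Bu}, repetitions produce small values of linear forms. In place of the Subspace Theorem we use Minkowski's second theorem over function fields, which is due to Mahler \cite{Ma}. We impose conditions at all conjugate places, in the manner of Faltings and W\"ustholz \cite{FW}, and we use sums $\sum f_if_i'^{\,Q}$ with $Q$ a power of the characteristic, as in the method of Stepanov and Bombieri \cite{Bo}. Sections \ref{sec:tm}, \ref{sec:pd} and \ref{sec:pf} treat the four sequences, and Section \ref{sec:algo} describes the algorithm.

\section{Automatic Continued Fractions}\label{sec:main}

In this section $(M_t)$ is a sequence of blocks of degree at most $\Delta$, with continued fraction $\xi$, and $s_n=\deg N_n$. Thus $n\leq s_n\leq\Delta n$.

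\subsection{Repetitions}
Put $\Xi=\mat1\xi01$, and define four linear forms on $2\times2$ matrices by
$$\Xi^{-1}X\Xi=\begin{pmatrix}L_1(X)&L_2(X)\\L_3(X)&L_4(X)\end{pmatrix}.$$
We have $L_2(X)=f_X(\xi)$, where
$$f_X(y)=X_{12}+(X_{11}-X_{22})y-X_{21}y^2.$$
The polynomial $f_X$ is zero only for scalar $X$. Its roots are the $y$ for which $(y,1)^T$ is an eigenvector of $X$.

\begin{Lemma}\label{lem:basic}
We have $\deg\bigl((1,-\xi)N_n\bigr)=-s_n$. For every matrix $X$,
\begin{equation}\label{eq:norm}
\deg(N_j^{-1}XN_i)=\max_{1\leq\iota\leq4}\bigl(\deg L_\iota(X)+c_\iota(i,j)\bigr),
\end{equation}
where $c(i,j)=(s_j-s_i,\ s_j+s_i,\ -s_j-s_i,\ s_i-s_j)$. If $P,P'\in k[z]$ have degree at most $H$ and are not both zero, then
\begin{equation}\label{eq:bad}
\deg(P\xi+P')\geq-H-\Delta.
\end{equation}
In particular $\xi\notin K$.
\end{Lemma}
\begin{proof}
Let $\xi_n$ be the continued fraction of $(M_t)_{t\geq n}$. Since $\xi=N_n\cdot\xi_n$, the matrix $\Xi^{-1}N_n\mat1{\xi_n}01$ is lower triangular. Its lower right entry has degree $s_n$, its lower left entry has smaller degree, and its determinant lies in $k^\times$. Therefore
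$$N_n\in\Xi\begin{pmatrix}z^{-s_n}&0\\0&z^{s_n}\end{pmatrix}\GL_2(k[[1/z]]),$$
which gives the first two assertions. The vector $(P,P')N_n$ is non-zero with polynomial entries, so $\max(\deg P-s_n,\ \deg(P\xi+P')+s_n)\geq0$. Choosing $n$ with $H<s_n\leq H+\Delta$ gives \eqref{eq:bad}.
\end{proof}

A \emph{repetition} is a triple $(i,j,l)$ with $i<j$ and $M_{i+t}=M_{j+t}$ for $0\leq t<l$. Its \emph{block} is $W=M_i\cdots M_{i+l-1}$. Note that $N_jN_i^{-1}=N_{j+l}N_{i+l}^{-1}$. We call a block $W$ \emph{$H$-rigid} if the only $Y\in\Mat_2(k[z])$ satisfying
\begin{equation}\label{eq:rigid}
\deg Y\leq H,\qquad\deg(W^{-1}YW)\leq H
\end{equation}
are scalar. This property is preserved by extension of $k$.

\begin{Lemma}\label{lem:liouville}
\textup{(a)} If $\xi$ is quadratic, the matrices $N_jN_i^{-1}$ of all repetitions $(i,j,l)$ with $l$ large enough lie in one commutative $K$-algebra of dimension $2$.

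\textup{(b)} If $\xi$ is algebraic of degree $d\geq3$, then $N_l$ is $(l/d)$-rigid for all large $l$.
\end{Lemma}
\begin{proof}
Let $d$ be the degree of $\xi$. Taking the norm to $K$ gives Liouville's inequality: for $Y\in\Mat_2(k[z])$, either $f_Y(\xi)=0$ or
$$\deg f_Y(\xi)\geq-(d-1)\deg Y-O(1).$$

(a) For $Y=N_jN_i^{-1}$ we have $\deg Y\leq s_i+s_j$. Formula \eqref{eq:norm} at $(i+l,j+l)$ gives $\deg f_Y(\xi)\leq-s_i-s_j-2l$. So $f_Y(\xi)=0$ for large $l$. The solutions $Y\in\Mat_2(K)$ of this equation form a plane containing the scalars, hence a commutative algebra.

(b) If $Y$ satisfies \eqref{eq:rigid} with $W=N_l$ and $H=l/d$, then $\deg f_Y(\xi)\leq H-2l$ by \eqref{eq:norm}. For large $l$ this forces $f_Y(\xi)=0$, and so $f_Y=0$.
\end{proof}

When no long prefix reappears, the next lemma replaces part (b). We extend $\mu$ multiplicatively to words.

\begin{Lemma}\label{lem:rigid}
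In the setting of Theorem \ref{th:main}, suppose that $\xi$ is not quadratic. For every large $n$ there is a two-letter word $xy$, occurring infinitely often in $\mathbf v$, such that $\mu(\sigma^n(xy))$ is $(\ell^n/4)$-rigid.
\end{Lemma}
\begin{proof}
Take $n$ with $\ell^n>\Delta$, and put $H=\ell^n/4$. For a letter $x$ of $\mathbf v$, let $W_x=\mu(\sigma^n(x))$, and let $E_x$ be the $K$-span of the solutions $Y$ of \eqref{eq:rigid} for $W=W_x$. Let $\eta=\xi_{t\ell^n}$, where $v_t=x$. By \eqref{eq:norm} applied to $\eta$, each solution satisfies
\begin{equation}\label{eq:small}
\deg f_Y(\eta)\leq H-2\ell^n<0.
\end{equation}
If $\dim E_x\geq3$, two of the polynomials $f_Y$ are linearly independent. Eliminating the quadratic term gives $P,P'$ of degree at most $2H$, not both zero, with $\deg(P\eta+P')\leq2H-2\ell^n$. This contradicts \eqref{eq:bad}. So $\dim E_x\leq2$.

Suppose the lemma fails for $n$, and let $xy$ occur infinitely often. Some non-scalar $Y$ satisfies \eqref{eq:rigid} for $W=W_xW_y$. For $i=j$, the right side of \eqref{eq:norm} is a convex function of $s_i$. Hence $\deg(W_x^{-1}YW_x)\leq H$ as well, and
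$$E_x=K+KY,\qquad E_y=W_x^{-1}E_xW_x.$$
Let $Z_x\subset\mathbb P^1(\overline K)$ be the set of the one or two common eigenlines of $E_x$. Then $Z_x=W_x\cdot Z_y$. Moreover $Z_x$ contains a point of negative degree, since otherwise $\deg f_Y(\eta)=\deg f_Y(0)\geq0$, against \eqref{eq:small}.

Choose $t$ such that all two-letter words of $\mathbf v$ from position $t$ on occur infinitely often. For every $t'>t$, the finite set $Z_{v_t}$ contains the image under $W_{v_t}\cdots W_{v_{t'-1}}$ of a point of negative degree. By \eqref{eq:contract} these images tend to $\xi_{t\ell^n}$. So $\xi_{t\ell^n}\in Z_{v_t}$, and $\xi$ is quadratic, a contradiction.
\end{proof}

\subsection{Frobenius specialization}\label{sub:frob}
Now let $k=\FF_q$ and suppose that $\xi$ is algebraic. It is separable over $K$ because it lies in $k((1/z))$. Let $F\subset\overline K$ be a Galois extension of $K$ containing $\xi$, of finite degree $d$ and genus $g$. Let $S$ be the set of its places above $z=\infty$, and $R$ the ring of functions with no pole outside $S$. After enlarging $k$, all places of $S$ have residue field $k$; in particular $k$ is the constant field of $F$. If $e$ is their common ramification index, then $d=e|S|$, and $\deg_w=-\ord_w/e$ extends the degree of $K$ for each $w\in S$. Every non-zero $f\in R$ satisfies
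\begin{equation}\label{eq:product}
\max_{w\in S}\deg_wf\geq0.
\end{equation}

Let $\cF$ be the fraction field of $F\otimes_kF$. We regard it as a function field in one variable whose \emph{field of constants is the first factor} $F=F\otimes1$. It has genus $g$. Each $w\in S$, viewed on the second factor, extends to a place of degree one of $\cF$. We write $\Deg_w$ for the corresponding degree, so that $\Deg_w(f\otimes f')=\deg_wf'$ for $f\neq0$. The ring of functions of $\cF$ with no pole outside $S$ is $\cR=F\otimes R$.

For each power $Q$ of $q$ we have a homomorphism of $F$-algebras
$$\varphi_Q:F\otimes F\to F,\qquad f\otimes f'\mapsto ff'^{\,Q},$$
which maps $R\otimes R$ into $R$.

\begin{Lemma}\label{lem:spec}
Let $h\in\cF$ be non-zero.

\textup{(a)} For large $Q$ the element $\varphi_Q(h)$ is defined and non-zero, and
$$\deg_w\varphi_Q(h)=Q\Deg_wh+O(1)\qquad(w\in S).$$

\textup{(b)} If $\varphi_Q(h)\in R$ for infinitely many $Q$, then $h\in\cR$.
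\end{Lemma}
\begin{proof}
(a) It is enough to treat $h=\sum f_i\otimes f_i'$ with all terms non-zero. As the residue field of $w$ is $k$, we can arrange that the $\deg_wf_i'$ are distinct. The largest of them is $\Deg_wh$, and for large $Q$ the corresponding term dominates in $\sum f_if_i'^{\,Q}$.

(b) Suppose that $h$ has a non-zero polar divisor $\mathfrak d$ outside $S$. The fractional ideal $\cR+\cR h^m$ consists of all functions whose poles outside $S$ are bounded by $m\mathfrak d$. For large $m$, by the Riemann-Roch theorem, it contains some $h'\neq0$ vanishing at every place of $S$. After multiplication by a constant, $h'=r+r'h^m$ with $r,r'\in R\otimes R$. Then $\varphi_Q(h')\in R$ for infinitely many $Q$, and (a) contradicts \eqref{eq:product}.
\end{proof}

The Galois group is transitive on $S$. So for each $w$ there is a conjugate $\xi_w\in F$ of $\xi$ such that \eqref{eq:norm} holds for $\deg_w$ and the forms $L_{w,\iota}$ obtained by replacing $\xi$ with $\xi_w$. For $c\in\mathbb Z^4$ put $\langle c\rangle=c_1+\cdots+c_4$ and
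\begin{align*}
\|X\|_c&=\max_{w,\iota}\bigl(\deg_wL_{w,\iota}(X)+c_\iota\bigr)&&\text{for }X\in\Mat_2(F),\\
\|X\|_c^*&=\max_{w,\iota}\bigl(\Deg_wL_{w,\iota}(X)+c_\iota\bigr)&&\text{for }X\in\Mat_2(\cF).
\end{align*}
In the second line the coefficients of the forms are constants of $\cF$. They therefore commute with $\varphi_Q$, and for fixed $c$ and $X\neq0$ Lemma \ref{lem:spec} gives
\begin{equation}\label{eq:scale}
\|\varphi_Q(X)\|_{Qc}=Q\|X\|_c^*+O(1).
\end{equation}
For each $w$ the four forms have determinant $1$. Let $Y_1,\ldots,Y_4\in\Mat_2(R)$ be linearly independent over $F$. Applying \eqref{eq:product} to their $4\times4$ determinant, we get
\begin{equation}\label{eq:hadamard}
\|Y_1\|_c+\cdots+\|Y_4\|_c\geq\langle c\rangle.
\end{equation}
The next lemma is the form of Minkowski's theorem that we need. Its error term does not depend on $c$.

\begin{Lemma}\label{lem:mink}
For every $c\in\mathbb Z^4$ there are $X_1,\ldots,X_4\in\Mat_2(R\otimes R)$, linearly independent over $\cF$, with $\sum_t\|X_t\|_c^*\leq\langle c\rangle+4g+4$.
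\end{Lemma}
\begin{proof}
For $\tau\in\mathbb Z$ consider the $F$-vector space
$$V(\tau)=\{X\in\Mat_2(\cR):\|X\|^*_c\leq\tau\}.$$
It is zero for very negative $\tau$. For large $m$, the $X\in\Mat_2(\cR)$ with $\Deg_wX\leq m$ for all $w$ form a space of dimension $4(dm+1-g)$. Inside it, $V(\tau)$ is cut out by $d(4m-4\tau+\langle c\rangle)$ linear conditions. Hence
$$\dim V(\tau)\geq d(4\tau-\langle c\rangle)-4g.$$

Let $\rho(\tau)$ be the dimension of the $\cF$-span of $V(\tau)$. The elements of this span that satisfy the conditions defining $V(\tau)$ at a single place $w$ form a free module $\Lambda_w$ of rank $\rho(\tau)$ over the valuation ring of $w$. The quotient $V(\tau)/V(\tau-1)$ embeds in $\bigoplus_w\Lambda_w/(1\otimes z^{-1})\Lambda_w$, which has dimension $d\rho(\tau)$. Comparing with the lower bound, we see that $\rho(\tau)=4$ for large $\tau$. Let $\tau_t$ be the least $\tau$ with $\rho(\tau)\geq t$. For large $\tau$,
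$$\dim V(\tau)\leq d\sum_{t=1}^4(\tau-\tau_t+1),$$
so $\sum\tau_t\leq\langle c\rangle+4+4g$. Choose independent $X_t\in V(\tau_t)$, and multiply them by constants to bring their entries into $R\otimes R$.
\end{proof}

\begin{Proposition}\label{prop:key}
For every $\delta>0$ there are $T>0$ and a finite set $\mathcal X\subset\Mat_2(R\otimes R)$ with the following property. Let $(i,j,l)$ be a repetition such that $h=j+l$ is large and its block is $\delta h$-rigid. Let $Q$ be the largest power of $q$ not exceeding $h/T$. Then $N_jN_i^{-1}$ is a scalar multiple of $\varphi_Q(X)$ for some $X\in\mathcal X$. In particular all these matrices lie on one curve.
\end{Proposition}
\begin{proof}
Let $W$ be the block, $\Gamma=N_jN_i^{-1}$, and $c$ the componentwise maximum of $c(i,j)$ and $c(i+l,j+l)$. For $X\in\Mat_2(R)$ put $Y=N_j^{-1}XN_i$. By \eqref{eq:norm},
$$\|X\|_c=\max_{w\in S}\max\bigl(\deg_wY,\ \deg_w(W^{-1}YW)\bigr).$$
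Thus $\|\Gamma\|_c=0$. Fix a basis of $R$ over $k[z]$. By the equivalence of norms on $F\otimes_Kk((1/z))$, there is a constant $C$ such that the coordinates of any $f\in R$ have degree at most $\max_w\deg_wf+C$. Expand $Y$ in this basis and apply rigidity to each coordinate matrix. We find that
\begin{equation}\label{eq:unique}
X\in\Mat_2(R),\quad\|X\|_c\leq\delta h-C\quad\Longrightarrow\quad X\in F\,\Gamma.
\end{equation}

Take $T=2(4g+9)/\delta$, and let $c'=\lfloor c/Q\rfloor$ componentwise. Since $|c_\iota|\leq2\Delta h$ and $h<qTQ$, the vector $c'$ lies in a finite set independent of the repetition. For each vector of this set fix four matrices as in Lemma \ref{lem:mink}, and let $\mathcal X$ be the set of all of them.

Let $X_1,\ldots,X_4$ be the matrices attached to $c'$, and $Y_t=\varphi_Q(X_t)$. For large $h$ the $Y_t$ are linearly independent by Lemma \ref{lem:spec}(a), and \eqref{eq:scale} gives
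$$\sum_t\|Y_t\|_c\leq\sum_t\|Y_t\|_{Qc'}+4Q\leq Q\langle c'\rangle+(4g+9)Q\leq\langle c\rangle+\delta h/2.$$
There is an index $t_0$ such that replacing $Y_{t_0}$ by $\Gamma$ gives another basis. By \eqref{eq:hadamard} we have $\sum_{t\neq t_0}\|Y_t\|_c\geq\langle c\rangle$, so $\|Y_{t_0}\|_c\leq\delta h/2$. For large $h$, \eqref{eq:unique} shows that $Y_{t_0}$ is a non-zero multiple of $\Gamma$.

Finally, $\cF$ has transcendence degree $1$ over $F$. So the homogeneous polynomials over $F$ that vanish at a given $X\in\mathcal X$ define a subset of $\mathbb P^3$ of dimension at most $1$. They vanish at every $\varphi_Q(X)$, because $\varphi_Q$ is a homomorphism of $F$-algebras.
\end{proof}

\subsection{Proof of Theorem \ref{th:main}}
Assume (i). For $(i,j)\in\mathcal P$ the triple $(i\ell^n,j\ell^n,2\ell^n)$ is a repetition. If $\xi$ is quadratic, Lemma \ref{lem:liouville}(a) puts $\Gamma_n(i,j)$ on a line for all large $n$. Otherwise Lemma \ref{lem:rigid} and Proposition \ref{prop:key} give a curve that works for all large $n$. Adding finitely many points, we get (ii). Clearly (ii) implies (iii).

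Assume (iii), and write $\Gamma_n=\Gamma_n(i,j)$. By \eqref{eq:norm}, both $L_1(\Gamma_n)$ and $L_2(\Gamma_n)$ have degree at most $-(j-i)\ell^n$, so $(1,-\xi)\Gamma_n\to0$. Since $k$ is finite, the matrices $z^{-\deg\Gamma_n}\Gamma_n$ with $\Gamma_n$ on the curve have a limit point $Z\neq0$, and $(1,-\xi)Z=0$. So $Z$ lies on the closure of the curve in $\mathbb P^3$ and on the quadric $\det=0$. This intersection is finite and defined over $\overline K$. Hence the ratios of the entries of $Z$ are algebraic, and $\xi$ is one of them.

Now let $v_m=v_0$, so that $(0,m\ell^n,\ell^n)$ is a repetition. If (i) holds, Lemma \ref{lem:liouville} and Proposition \ref{prop:key} put all the $N_{m\ell^n}$ on a curve. Its image under $N\mapsto(N\cdot\infty,N\cdot0)$ has dimension at most $1$, which gives (iv). Conversely, $N_n\cdot\infty-N_n\cdot0$ is non-zero of degree at most $-s_n$. In (iv) we may therefore assume that $X-Y$ does not divide $P$. In the limit, $\xi$ is a root of the non-zero polynomial $P(X,X)$.\qed

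\subsection{The criterion in characteristic $2$}
For the applications we need the parametrization of the curve given by Proposition \ref{prop:key}. Let $k$ be finite of characteristic $2$. For an invertible matrix $X$, let $X^\sharp$ be the matrix with entries $X_{ij}^2/\det X$. The map $X\mapsto X^\sharp$ is multiplicative, takes values in $\SL_2$, and is unchanged when $X$ is multiplied by a scalar.

Let $\Omega$ be an algebraic closure of the constant field of $\cF$, and $\cE=\Omega\cF$. Let $\cE_m$ be the subfield of $2^m$-th powers in $\cE$, with $\cE_m=\cE$ for $m\leq0$. Each $\cE_m$ contains $\Omega$.

\begin{Proposition}\label{prop:lift}
Suppose that $\xi$ is algebraic of degree at least $3$, and that $(0,2^n,2^{n-2})$ is a repetition for all large $n$. There exist an infinite set $\mathcal N$ of even integers, powers $Q_n\asymp2^n$ of $q$, an integer $i_0$, and matrices $G_0,G_1,\ldots\in\SL_2(\cR)$ such that, for each $i$,
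\begin{enumerate}
\item[(a)] $\varphi_{Q_n}(G_i)=N_{2^{n+i}}^\sharp$ for all large $n\in\mathcal N$;
\item[(b)] the entries of $G_i$ lie in $\cE_{i-i_0}$;
\item[(c)] $\tr G_i$ has a pole at every place of $S$.
\end{enumerate}
\end{Proposition}
\begin{proof}
By Lemma \ref{lem:liouville}(b) and Proposition \ref{prop:key}, for large $n$ the matrix $N_{2^n}$ is proportional to $\varphi_{Q_n}(X^{(n)})$, where $X^{(n)}\in\mathcal X$ and $Q_n\asymp2^n$ is non-decreasing. For fixed $i$, the pair $(X^{(n+i)},Q_{n+i}/Q_n)$ takes finitely many values. A diagonal argument gives a set $\mathcal N$ along which, for each $i$, this pair is eventually equal to some $(X_i,Q_i')$. Here $Q_i'\asymp2^i$.

Let $X_i'$ be the image of $X_i$ under $f\otimes f'\mapsto f\otimes f'^{\,Q_i'}$, and put $G_i=(X_i')^\sharp$. Then (a) holds. The entries of $X'_i$ are $Q'_i$-th powers in $\cE$, which gives (b). Lemma \ref{lem:spec}(b) shows that $G_i$ has entries in $\cR$. Lemma \ref{lem:spec}(a) gives (c), since the degree of $\tr N^\sharp_{2^{n+i}}$ tends to infinity.
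\end{proof}

We shall use the following consequence of (a) and Lemma \ref{lem:spec}(a). A polynomial over $K$ in the entries of finitely many $G_i$ is zero if and only if the same polynomial in the entries of the $N^\sharp_{2^{n+i}}$ is zero for all large $n\in\mathcal N$.

\section{Thue-Morse Continued Fractions}\label{sec:tm}

In this section and the next, $k$ has characteristic $2$. By extending $k$ and scaling the blocks we may assume $\det A=\det B=1$. For $X\in\SL_2$ we have $X^{-1}=X+\tr X$ and $X^2=(\tr X)X+1$.

\subsection{Proof of Theorem \ref{th:two}(a)}
The computation is that of \cite{Hu2}. Put $A_0=A$, $B_0=B$, $A_{n+1}=A_nB_n$ and $B_{n+1}=B_nA_n$, so that $A_n=N_{2^n}$. For $n\geq1$ let
$$\tau_n=\tr A_n=\tr B_n,\qquad E_n=A_n^{-1}+B_n=\tau_n+A_n+B_n.$$
Then $\tr E_n=0$, so $E_n^2=\det E_n=\det(1+A_nB_n)=\tau_{n+1}$. Also
$$A_{n+1}=A_nE_n+1,\qquad E_{n+1}=(\tau_n+B_n)(\tau_n+A_n)+B_nA_n=\tau_nE_n.$$
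In particular the $E_n$ commute. With $\Pi_n=E_1\cdots E_{n-1}$ we get
$$A_n\Pi_n^{-1}=AB+\Pi_2^{-1}+\cdots+\Pi_n^{-1}.$$
Since $E_{n+2}=E_n^2E_{n+1}$, the sequence $E_n\Pi_n^{-1}$ has period $2$. Hence $\Pi_{n+1}=E_1\Pi_n^2$ for odd $n$, and $\Pi_{n+1}=\tau_1\Pi_n^2$ for even $n$. For odd $n$, then, $\Pi_n$ is scalar and $\Pi_{n+2}=\tau_1\tau_2\Pi_n^4$. The series $s=\Pi_3^{-1}+\Pi_5^{-1}+\cdots$ satisfies
\begin{equation}\label{eq:s}
s^4+\tau_1\tau_2s+1=0.
\end{equation}
Along odd $n$, the matrices $A_n\Pi_n^{-1}$ tend to
\begin{equation}\label{eq:Z}
Z=AB+s+(1+s^2)E_1/\tau_2.
\end{equation}
We have $\tr Z=\tau_1\neq0$, and $(1,-\xi)Z=0$ by Lemma \ref{lem:basic}. So $\xi\in K(s)$. A root of \eqref{eq:s} in $K$ would be a unit of $k[z]$, which is impossible. Thus $[K(s):K]$ is $2$ or $4$.

It remains to see that $\xi$ is not quadratic. Suppose it is. The letter $a$ occurs at positions $0,3,5,6$. By Lemma \ref{lem:liouville}(a), the matrices $A_nB_n=N_{3\cdot2^n}^{-1}N_{5\cdot2^n}$ and $A_n=N_{5\cdot2^n}^{-1}N_{6\cdot2^n}$ commute for large $n$. Then $A_{n+1}=B_{n+1}$, so $E_{n+1}$ and $E_1$ are scalar. Hence $AB+BA$ is a scalar $\lambda$. Multiplying by $A^{-1}$ and taking traces gives $\lambda\tr A=0$. So $AB=BA$, a contradiction.\qed

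\subsection{Proof of Corollary \ref{cor}(a)}
Put $x=z^{-2}$, $c=a+b$, $m=\sqrt{ab}$ and $e=1+cx$. The normalized blocks do not commute, and
$$mAB=\begin{pmatrix}a&az\\z&b+z^2\end{pmatrix},\quad mE_1=\begin{pmatrix}z^2&cz\\0&z^2\end{pmatrix},\quad m\tau_1=c+z^2,\quad m^2\tau_2=z^4.$$
Let $r=ms$ and $w=x(r^2+ab)$. Equation \eqref{eq:s} becomes $xw^2=er$. The first column of \eqref{eq:Z} shows that the Stieltjes continued fraction is $y=z\xi=a+r+w$. Therefore $y^2=ac+(w+er)/x$, and
$$y^2+cy=\frac{ew+r}x,\qquad x^2y^4=a^2c^2x^2+e^2ab+e\,\frac{ew+r}x.$$
So $x^2y^4+e(y^2+cy)=ac^3x^2+ab$, that is, $y$ is a root of \eqref{eq:quartic}. This polynomial is minimal because $y$ has degree $4$ over $k(z)$.\qed

\section{Period-doubling Continued Fractions}\label{sec:pd}

Now $A_0=A$, $B_0=B$, $A_{n+1}=A_nB_n$ and $B_{n+1}=A_n^2$; again $A_n=N_{2^n}$. Put $D=A^{-1}B$. Each step replaces $A_n^{-1}B_n$ by its inverse, so
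\begin{equation}\label{eq:pd}
A_{n+1}=A_n^2D^{(-1)^n}.
\end{equation}
The resulting invariance of $\tr(A_n^{-1}B_n)$ is familiar from the period-doubling trace map; see \cite{BBG}.

\begin{Lemma}\label{lem:comm}
The matrices $A_nD+DA_n$ are invertible, and $\xi$ is not quadratic.
\end{Lemma}
\begin{proof}
Let $C_n=A_nB_n+B_nA_n$. One checks that
$$A_nD+DA_n=A_n^{-1}C_n,\qquad C_{n+1}=(\tr A_n)A_nC_n,\qquad AC_0=C_0A^{-1}.$$
By hypothesis $C_0\neq0$. If it had rank one, its image would be a line defined over $K$ and stable under $A$. The eigenvalues of $A$ would be units of $k[z]$, whereas $\tr A$ is not constant. So all $C_n$ are invertible.

The letter $a$ occurs at positions $0,2,3$. If $\xi$ were quadratic, $A_nB_n$ and $A_nB_nA_n$ would commute for large $n$ by Lemma \ref{lem:liouville}(a), and $C_n$ would vanish.
\end{proof}

\subsection{The case $\tr D=0$}
We again follow \cite{Hu2}. Here $D^2=1$. Put $\tau_n=\tr A_n$, $\beta=\tr B$ and $\pi_n=\tau_0\cdots\tau_{n-1}$. From $A_{n+1}=\tau_nA_nD+D$ we get $\tau_1=\tau_0\beta$, $\tau_{n+2}=\tau_{n+1}\tau_n^2$, and
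$$A_nD^n/\pi_n=A+\sum_{j=1}^nD^{j-1}/\pi_j.$$
The sequence $\tau_n/\pi_n$ has period $2$. So $\pi_{n+1}=\tau_0\pi_n^2$ for even $n$, and $\pi_{n+1}=\beta\pi_n^2$ for odd $n$. The series $s=\pi_1^{-1}+\pi_3^{-1}+\cdots$ therefore satisfies
$$s^4=\beta^2(\tau_0s+1),$$
and $A_{2n}/\pi_{2n}$ tends to $A+s+s^2D/\beta$, a matrix of non-zero trace. As before, $\xi\in K(s)$. A root $r\in K$ of the quartic would be a non-zero polynomial such that $\tau_0r+1$ divides $r^4$, which is impossible. So $[K(s):K]$ is $2$ or $4$, and $\xi$ has degree $4$ by Lemma \ref{lem:comm}.

\subsection{The case $\tr D\neq0$}
Proposition \ref{prop:lift} will produce functions on a curve that vanish at one point to an order at least proportional to $2^i$. The following lemma shows that the recurrence \eqref{eq:pd} does not allow this.

\begin{Lemma}\label{lem:local}
Let $\Omega$ be a field of characteristic $2$, $\lambda\in\Omega\setminus\{0,1\}$ and $\Lambda=\mat\lambda00{1/\lambda}$. Let $G_i\in\SL_2(\Omega[[t]])$ satisfy $G_{i+1}=G_i^2\Lambda^{(-1)^i}$ and $\tr G_0(0)=0$. Let $w_i$ be the product of the two off-diagonal entries of $G_i$, and suppose that no $w_i$ is zero. Then $\ord w_i>0$ for $i\geq1$, and $\liminf2^{-i}\ord w_i=0$.
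\end{Lemma}
\begin{proof}
Let $p_i$ be the upper left entry of $G_i$, and put $x_i=\tr G_i$, $\lambda_i=\lambda^{(-1)^i}$. The recurrence and the condition $\det G_i=1$ give
\begin{equation}\label{eq:pw}
w_{i+1}=x_i^2w_i,\qquad p_{i+1}=\lambda_i(p_i^2+w_i),\qquad p_ix_i=1+p_{i+1}/\lambda_i.
\end{equation}
From now on $i\geq1$. Then $w_i(0)=0$, and so $p_i(0)\neq0$. Call $i$ \emph{critical} if $x_i(0)=0$. In that case $G_i(0)^2=1$, so $G_{i+1}(0)=G_{i+2}(0)=\Lambda^{\pm1}$. Hence neither $i+1$ nor $i+2$ is critical.

Define
$$\kappa_i=2^{-i-1}\ord w_i\in(0,\infty),\qquad\nu_i=2^{-i}\ord\bigl(p_i-p_i(0)\bigr)\in(0,\infty].$$
The second relation in \eqref{eq:pw} shows that
$$\nu_{i+1}\geq\min(\nu_i,\kappa_i),\quad\text{with equality if }\nu_i\neq\kappa_i.$$
For critical $i$ the third relation gives $\ord x_i=2^{i+1}\nu_{i+1}$. So the first gives
$$\kappa_{i+1}=\begin{cases}\kappa_i/2+\nu_{i+1}&\text{if $i$ is critical},\\ \kappa_i/2&\text{otherwise}.\end{cases}$$

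Suppose that $\nu_i<\kappa_i$ for all $i$. Then $\nu_i$ is a constant $\nu$, and $\kappa_{i+1}\leq\kappa_i/2+\nu$, so $\kappa_i<3\nu$ for large $i$. Two consecutive non-critical indices then bring $\kappa_i$ below $\nu$, a contradiction.

So there is an $i$ with $\kappa_i\leq\nu_i$, and then $\nu_{i+1}\geq\kappa_i$. If $i$ is not critical, put $i'=i+1$; we have $\kappa_{i'}=\kappa_i/2<\nu_{i'}$. If $i$ is critical, then $\nu_{i+1}<\kappa_{i+1}\leq\frac32\nu_{i+1}$. In this case put $i'=i+2$; we have $\nu_{i'}=\nu_{i+1}$ and $\kappa_{i'}\leq\frac34\nu_{i+1}<\nu_{i'}$. In both cases $\kappa_{i'}<\nu_{i'}$. If the inequality $\kappa_i\leq\nu_i$ was strict, then $\nu_{i+1}=\kappa_i$, and so $\kappa_{i'}\leq\frac34\kappa_i$. Iterating $i\mapsto i'$ gives $\liminf\kappa_i=0$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{th:two}(b)]
Let $\tr D\neq0$, and suppose that $\xi$ is a root of a non-zero $P\in k[z][y]$. Consider the $\FF_2$-algebra generated by the non-zero coefficients of $A$, $B$, $AB+BA$, $\tr D$ and $P$, together with their inverses. It contains the coefficients of $\xi$. Its quotient by a maximal ideal is a finite field, and reduction to this field preserves all the hypotheses. So we may assume that $k$ is finite.

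By Lemma \ref{lem:comm}, $\xi$ has degree at least $3$. The prefix of length $2^{n-1}$ reappears at position $2^n$, so Proposition \ref{prop:lift} applies. As $\mathcal N$ consists of even integers, \eqref{eq:pd} and Lemma \ref{lem:comm} give
$$G_{i+1}=G_i^2(D^\sharp)^{(-1)^i},\qquad\det(G_iD^\sharp+D^\sharp G_i)\neq0.$$
The matrix $D^\sharp$ has entries in the constant field $\Omega$ and non-zero trace. After conjugating all matrices by an element of $\GL_2(\Omega)$, it is a diagonal matrix $\Lambda$ as in Lemma \ref{lem:local}. The determinant above equals $(\tr\Lambda)^2w_i$, so $w_i\neq0$.

By Proposition \ref{prop:lift}(c), $\tr G_0$ has a zero at a place of $\cE$ outside $S$. All $G_i$ are regular there, and we expand them in a local parameter $t$. The hypotheses of Lemma \ref{lem:local} hold. But $w_i\in\cE_{i-i_0}$ by Proposition \ref{prop:lift}(b). For large $i$ the positive integer $\ord w_i$ is therefore a multiple of $2^{i-i_0}$, which contradicts that lemma.
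\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}(b) and (c)]
For $A=\mat0a1z$ and $B=\mat0b1z$ we have $\tr(A^{-1}B)=1+b/a$. For $A=\mat011a^2$ and $B=\mat011b^2$ we have $\tr(A^{-1}B)=(a+b)^2$. In both cases the trace is non-zero and $AB\neq BA$.
\end{proof}

\section{Paperfolding and Rudin-Shapiro Continued Fractions}\label{sec:pf}

We prove Theorem \ref{th:pfrs}. For a word $\mathsf w$ on $\{a,b\}$, let $\mu(\mathsf w)$ be the corresponding product of the blocks $\mat011a$ and $\mat011b$. Suppose that $\xi$ is algebraic. Over a finite field a quadratic series has ultimately periodic partial quotients (see \cite{Sch}), so $\xi$ has degree at least $3$. In both sequences the prefix of length $2^{n-1}-1$ reappears at position $2^n$. Hence Proposition \ref{prop:lift} applies.

\subsection{The paperfolding sequence}
We have $N_{2^n}=\mu(\mathsf U_na)$ and $N_{2^n}^{-1}N_{2^{n+1}}=\mu(\mathsf V_na)$. Also $\mu(a)^{-1}\mu(b)=1+(a+b)E$, where $E=\mat0100$. Put
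$$U_i=G_i,\qquad V_i=G_i^{-1}G_{i+1},\qquad c=(a+b)^2,\qquad D=1+cE.$$
The recurrence for the words gives
$$U_{i+1}=U_iV_i,\qquad V_{i+1}=U_iDV_i.$$
Write $r(X)=\tr(EX)$ for the lower left entry of $X$. The elements $r(U_i)$ and $r(V_i)$ are non-zero, because the lower left entry of a block is non-zero. Since $r(XEY)=r(X)r(Y)$,
\begin{equation}\label{eq:r}
r(U_{i+1})+r(V_{i+1})=c\,r(U_i)r(V_i).
\end{equation}
Let $i\geq2$. From $U_i^{-1}V_i=V_{i-1}^{-1}DV_{i-1}$ and $V_iU_i^{-1}=U_{i-1}DU_{i-1}^{-1}$ we obtain $\tr(U_i^{-1}V_i)=0$ and, using \eqref{eq:r},
\begin{equation}\label{eq:nondeg}
r(U_i^{-1}V_i)+r(V_iU_i^{-1})=c\bigl(r(U_{i-1})+r(V_{i-1})\bigr)^2\neq0.
\end{equation}

Let $m_i$ be the largest $m$ such that each of $U_i$ and $V_i$ is proportional to a matrix over $\cE_m$. It is finite because $\tr U_i$ is not constant. The sequence $(m_i)$ is non-decreasing, and $m_i\geq i-i_0$. As $r(X)^2/\det X$ is invariant under scaling, $r(U_i)^2$ and $r(V_i)^2$ lie in $\cE_{m_i}$. We shall prove that, for $i\geq2$,
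\begin{equation}\label{eq:pause}
m_{i+1}>m_i\quad\Longrightarrow\quad m_{i+2}\leq m_i+1.
\end{equation}
This gives $m_i\leq i/2+O(1)$, a contradiction.

Put $m=m_i$ and suppose that $m_{i+1}>m$. Let $\partial$ be a derivation of $\cE_m$ with kernel $\cE_{m+1}$. Choose $U,V\in\GL_2(\cE_m)$ proportional to $U_i,V_i$, and put
$$u=U^{-1}\partial U,\qquad v=(\partial V)V^{-1},\qquad\varrho=\frac{r(U_{i+1})}{r(V_{i+1})}=\frac{r(UV)}{r(UDV)}\in\cE_m.$$
Since $m_{i+1}>m$, there are scalars $\lambda,\lambda'$ with $\partial(UV)=\lambda UV$ and $\partial(UDV)=\lambda'UDV$. Thus
$$u+v=\lambda,\qquad u+DvD^{-1}=\lambda',\qquad\partial\varrho/\varrho=\lambda+\lambda'.$$
Suppose $\lambda=\lambda'$. Then $v$ commutes with $E$, so $u$ and $v$ are both congruent modulo scalars to the same multiple $\theta E$. Differentiating $\tr(U^{-1}V)=0$ gives
$$\theta\bigl(r(U^{-1}V)+r(VU^{-1})\bigr)=0,$$
and $\theta=0$ by \eqref{eq:nondeg}. So $u$ and $v$ are scalar. Then $\partial$ kills the ratios of the entries of $U$, and those of $V$, against the definition of $m$.

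Therefore $\varrho\notin\cE_{m+1}$. By \eqref{eq:r},
$$r(U_{i+2})+r(V_{i+2})=c\,\varrho\,r(V_{i+1})^2\notin\cE_{m+1}.$$
The square of this element lies in $\cE_{m_{i+2}}$ and not in $\cE_{m+2}$. This proves \eqref{eq:pause}.\qed

\subsection{The Rudin-Shapiro sequence}
For a non-empty word $\mathsf w$, let $q(\mathsf w)$ be the lower right entry of $\mu(\mathsf w)$. Let $\alpha(\mathsf w)=\mu(\mathsf w)\cdot0$, and let $\alpha^*(\mathsf w)$ be the same quantity for the reversed word. Then $q(\mathsf{uv})=q(\mathsf u)q(\mathsf v)(1+\alpha^*(\mathsf u)\alpha(\mathsf v))$. Put
$$f(\mathsf w)=\frac{q(\mathsf w)}{q(\bar{\mathsf w})},\qquad J(\mathsf u,\mathsf v)=\frac{1+\alpha^*(\mathsf u)\alpha(\mathsf v)}{1+\alpha^*(\bar{\mathsf u})\alpha(\bar{\mathsf v})}.$$
We have $f(\mathsf{uv})=f(\mathsf u)f(\mathsf v)J(\mathsf u,\mathsf v)$ and $f(\bar{\mathsf w})=1/f(\mathsf w)$. Hence
$$f(\mathsf P_{n+2})=f(\mathsf P_n)^2\Theta_n,\qquad\Theta_n=J(\mathsf P_n,\mathsf Q_n)J(\mathsf P_n,\bar{\mathsf Q}_n)J(\mathsf P_{n+1},\mathsf Q_{n+1}).$$
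The quotients $e_j=f(\mathsf P_{2j+2})/f(\mathsf P_{2j})$ satisfy
\begin{equation}\label{eq:e}
e_0=(a/b)\Theta_0,\qquad e_{j+1}=e_j^2\,\Theta_{2j+2}/\Theta_{2j}.
\end{equation}

The relations $\mathsf P_{n+1}=\mathsf P_n\mathsf Q_n$, $\mathsf Q_{n+1}=\mathsf P_n\bar{\mathsf Q}_n$ and $\bar{\mathsf Q}_{n+1}=\bar{\mathsf P}_n\mathsf Q_n$ express $\mu(\bar{\mathsf P}_n)$ as a fixed group word in $N_{2^n},\ldots,N_{2^{n+3}}$. So there is $h\in\cF$ with $e_j^2=\varphi_{Q_{2j}}(h)$ for all large $2j\in\mathcal N$. By Lemma \ref{lem:spec}(a), along these $j$ the quantity $|\deg e_j|$ is either bounded or of order $4^j$. The same holds for $|\deg(e_j-1)|$, unless $h=1$. We show that one of the two is of order $2^j$.

If $\deg a\neq\deg b$, then \eqref{eq:e} gives $\deg e_j=2^j(\deg a-\deg b)$, and we are done.

Let $\deg a=\deg b=m$. Every product $\alpha^*(\mathsf u)\alpha(\mathsf v)$ has leading term $z^{-2m}$, so $\deg(\Theta_n-1)<-2m$. For $n\geq1$, the words $\mathsf P_n$ and $\mathsf P_{n+2}$ both end with $\mathsf Q_{n-1}$, while $\mathsf Q_n$ and $\mathsf Q_{n+2}$ both begin with $\mathsf P_{n-1}$. By \eqref{eq:contract}, $\deg(\Theta_{n+2}-\Theta_n)<-2^nm$. Together these bounds give
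$$\deg(\Theta_{2j+2}/\Theta_{2j}-1)<-2^{j+1}m\qquad(j\geq0).$$
Now $\deg(a/b-1)=-\varepsilon$ with $1\leq\varepsilon\leq m$. By \eqref{eq:e} and induction, $\deg(e_j-1)=-2^j\varepsilon$ for all $j$. This contradiction completes the proof of Theorem \ref{th:pfrs}.\qed

\section{From automaton to equation}\label{sec:algo}

We prove Theorem \ref{th:algo}.

\medskip\noindent
{\bf Step one: Guess a curve.}
Enumerate the finite sets of homogeneous polynomials over $K$ whose zero set in $\PGL_2$ has dimension at most $1$. Every curve lies in one of these zero sets, namely the union of its conjugates over $K$. Submit each candidate to step two.

\medskip\noindent
{\bf Step two: Test the curve.}
The tuples $(\mu(\sigma^n(x)))_x$, indexed by the letters, form for $n\geq0$ the orbit of a point under a polynomial map $\Phi$. Write inverses projectively as adjugates. Condition (ii) of Theorem \ref{th:main} for the candidate then says that this orbit stays in the zero set of a computable ideal $I$. This is decided by the standard argument based on Hilbert's basis theorem; see \cite{Boj}. Namely, the ideals
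$$I_r=(P\circ\Phi^t:P\in I,\ 0\leq t\leq r)$$
increase, so Gr\"obner bases find an $r$ with $I_r=I_{r+1}$. All later ideals are then equal to $I_r$, and it suffices to check the orbit for $n\leq r$. By Theorem \ref{th:main}, some candidate passes if and only if $\xi$ is algebraic.

\medskip\noindent
{\bf Step three: Find the minimal polynomial.}
Intersect the closure of the successful curve in $\mathbb P^3$ with $\det=0$. By the proof of Theorem \ref{th:main}, one of these finitely many points $Z$ satisfies $(1,-\xi)Z=0$. Elimination gives a non-zero polynomial over $K$ that vanishes at $\xi$. Factor it, and expand $\xi$ until all but one of the distinct irreducible factors are seen not to vanish. The remaining factor is the minimal polynomial.

\medskip
To decide whether $P(\xi)=0$ for a given non-zero $P$, run this algorithm in parallel with the expansion of $P(\xi)$. Either a non-zero coefficient appears, or the algorithm returns the minimal polynomial and we test whether it divides $P$.\qed

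\end{document}
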